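\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\eps}{\epsilon}
\newcommand{\tD}{\tilde{D}}
\newcommand{\outdeg}{\operatorname{outdeg}}
\newcommand{\diam}{\operatorname{diameter}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\DS}{\textup{\textsc{DenseSubgraph}}(\tD,\eps)}
\newcommand{\Flip}{\textup{\textsc{Flip}}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent\textbf{#1}:}

\begin{document}

\title{Distributed Dense Subgraph Detection and\\ Low Outdegree Orientation by Edge Flipping}
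\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Su and Vu [DISC 2020] showed that nearly densest subgraphs and nearly optimal low outdegree orientations can be found in polylogarithmically many rounds with small messages. Their proof solves a linear program by multiplicative weights and rounds the solution using network decomposition and degree splitting. We replace these tools with one rule: a vertex with spare capacity takes edges from neighbors on lower levels, and moves up a level if there are too few. The analysis takes about a page and gives stronger bounds.

Let $D$ be the maximum density of a subgraph of the $n$-vertex network. We prove the following.
\begin{itemize}
\item For $\tD\le D$ and $0<\eps<1$, a subgraph of density at least $(1-\eps)\tD$ can be found deterministically in $O((\log n)/\eps^2)$ \congest{} rounds. The algorithm of Su and Vu is randomized and takes $O((\log^3 n)/\eps^3)$ rounds. We also give a short proof of their $O((\log n)/\eps)$ bound in the \local{} model.
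\item For an integer $\tD\ge D$ and $1/\tD\le\eps\le1$, an orientation with outdegrees at most $(1+\eps)\tD$ can be found deterministically in $O((\log n)/\eps^2)$ \congest{} rounds. Their algorithm takes $\tilde O((\log^2 n)/\eps^2)$ rounds and requires $32/\tD\le\eps\le1/4$.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{The Dense Subgraph Problem}
Let $G=(V,E)$ be a simple graph on $n\ge2$ vertices. The \emph{density} of a non-empty set $S\subseteq V$ is $d(S)=|E(S)|/|S|$, where $E(S)$ is the set of edges with both ends in $S$. Write $D=\max_S d(S)$.

The graph is also a synchronous communication network. Its vertices have distinct $O(\log n)$-bit IDs, and they know $n$ and the parameters of the problem. In one round a vertex may send a message to each neighbor. Messages have unlimited size in the \local{} model and $O(\log n)$ bits in the \congest{} model. Su and Vu \cite{SV20} posed the following problem.

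\begin{framed}
\noindent $\DS$: The parameters are $\tD\ge0$ and $0<\eps<1$. Each vertex decides whether to mark itself. The marked set must be empty or have density at least $(1-\eps)\tD$, and it may be empty only if $\tD>D$.
\end{framed}

We give self-contained proofs of their three main theorems and their corollary. The first theorem keeps its original bound.

\begin{theorem}[\cite{SV20}]\label{thm:local}
$\DS$ can be solved deterministically in $O((\log n)/\eps)$ \local{} rounds.
\end{theorem}

With small messages, Su and Vu use randomization and $O((\log^3 n)/\eps^3)$ rounds. Christiansen, van der Hoog and Rotenberg \cite{CHR24} later detected dense subgraphs deterministically in $\mathrm{poly}(\log n,1/\eps)\cdot2^{O(\sqrt{\log n})}$ rounds, using blocking flows. Our proof improves on both bounds.

\begin{theorem}\label{thm:congest}
$\DS$ can be solved deterministically in $O((\log n)/\eps^2)$ \congest{} rounds.
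\end{theorem}

Trying several values of $\tD$ gives an approximation algorithm. The one in \cite{SV20} is randomized and takes $O(\diam(G)+(\log^4 n)/\eps^4)$ rounds.

\begin{corollary}\label{cor:approx}
If $G$ is connected, a set of density at least $(1-\eps)D$ can be found deterministically in $O(\diam(G)+(\log^2 n)/\eps^3)$ \congest{} rounds.
\end{corollary}

\paragraph{The Low Outdegree Orientation Problem}
An orientation of $G$ is an \emph{$\alpha$-orientation} if no outdegree exceeds $\alpha$. Counting the edges of a densest set shows that this requires $\alpha\ge D$.

\begin{framed}
\noindent The parameters are a positive integer $\tD\ge D$ and $\eps>0$. The vertices must agree on a $(1+\eps)\tD$-orientation, each learning the directions of its own edges.
\end{framed}

\begin{theorem}\label{thm:orient}
For an integer $\tD\ge D$ and $1/\tD\le\eps\le1$, a $(1+\eps)\tD$-orientation can be computed deterministically in $O((\log n)/\eps^2)$ \congest{} rounds.
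\end{theorem}

The corresponding theorem of \cite{SV20} assumes $32/\tD\le\eps\le1/4$. For maximum degree $\Delta$, its running time is
\[
O\left(\frac{\log n}{\eps^2}+\bigl(\min(\log\log n,\log\Delta)+\log(1/\eps)\bigr)^{2.71}\,\frac{\log^2 n}{\eps^{1.71}}\right).
\]
Theorem~\ref{thm:orient} widens the range of $\eps$ and removes the second term.

\begin{table}[h]\centering
\caption{Selected distributed orientation algorithms. The earlier bounds are as listed in \cite{SV20}.}\label{tbl}
\smallskip
\begin{tabular}{|l|l|l|l|l|}\hline
Reference & Rounds & Model & Factor & Type\\ \hline
Barenboim and Elkin \cite{BE10} & $O((\log n)/\eps)$ & \congest & $2+\eps$ & Det.\\ \hline
Ghaffari and Su \cite{GS17} & $O((\log^4 n)/\eps^3)$ & \local & $1+\eps$ & Rand.\\ \hline
Harris \cite{Har19} & $\tilde O((\log^6 n)/\eps^4)$ & \local & $1+\eps$ & Det.\\ \hline
Su and Vu \cite{SV20} & $\tilde O((\log^2 n)/\eps^2)$ & \congest & $1+\eps$ & Det.\\ \hline
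Theorem~\ref{thm:orient} & $O((\log n)/\eps^2)$ & \congest & $1+\eps$ & Det.\\ \hline
\end{tabular}
\end{table}

The first algorithm in Table~\ref{tbl} peels off vertices of low degree, and the next two select disjoint augmenting paths. Su and Vu compute a fractional orientation by the multiplicative weights method of Bahmani, Goel and Munagala \cite{BGM14}, and round it one bit at a time. Each bit needs a degree splitting, which is built from path decompositions \cite{GHK+17}, which are built in turn from sinkless orientations. Blikstad, Maus and de Vos \cite{BMV26} also implement this splitting method in \congest. Maus, Nolin and Schager \cite{MNS26} give a simpler and faster \local{} splitting algorithm by a reduction to hypergraph sinkless orientation. A better splitting algorithm still leaves the fractional solver and the bitwise rounding in place. Our proof uses none of the three.

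\paragraph{Our methods and contributions in a nutshell}
Give each vertex a level and room for $k$ outgoing edges. A vertex fills its free places by reversing edges that come from lower levels, and it rises if it cannot fill them all. A vertex with too many outgoing edges just waits. Now weight the vertices so that weights decay exponentially with the level. If $k\ge(1+\eps)D$, then an $\Omega(\eps)$ fraction of all places, by weight, is free in every round. Each free place lowers a potential by an $\Omega(\eps)$ fraction of its weight, whether or not it gets filled. The potential therefore shrinks by a factor $1-\Omega(\eps^2)$ per round, and soon no vertex is left waiting. For smaller $k$, if the potential fails to shrink, then the lowest levels form a dense subgraph.

The rule is a synchronous form of the push--relabel method of Goldberg and Tarjan \cite{GT88}, in which the free places are pushed; see \cite{Fra11} for sequential push--relabel on orientations. Other relatives are auction algorithms for approximate matching \cite{ALT21} and token dropping \cite{BKR+21}, which balances an orientation by edge flips in $\mathrm{poly}(\Delta)$ rounds. Exponential potentials are familiar from multiplicative weights and local load balancing \cite{GLM+99}. Lemma~\ref{lem:dense} is a version of Charikar's threshold argument \cite{Cha00}. Testing threshold sets inside disjoint clusters, and choosing centers by smallest ID, come from \cite{SV20}. What we believe to be new is Lemma~\ref{lem:progress}, which shows that this integral process brings \emph{every} vertex within its capacity in $O((\log n)/\eps^2)$ rounds, whatever the degrees.

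\paragraph{Organization}
Section~\ref{sec:local} treats the \local{} model. Section~\ref{sec:congest} analyzes the flipping rule and applies it to dense subgraphs. Section~\ref{sec:orient} deduces Theorem~\ref{thm:orient} from Lemmas~\ref{lem:inv}--\ref{lem:progress} alone.

\section{Dense Subgraph Detection in the LOCAL Model}\label{sec:local}

The algorithm in this section is essentially that of \cite{SV20}. In the analysis we replace low-diameter decomposition by the growth of a single ball, a standard argument (compare \cite{Awe85,GT26}). Let $N_r(v)$ be the set of vertices within distance $r$ of $v$.

\begin{lemma}\label{lem:ball}
For $r=\lceil(\ln n)/\eps\rceil$, some $N_r(v)$ contains a set of density at least $(1-\eps)D$.
\end{lemma}
\begin{proof}
Take a set $H$ of density $D$ and a vertex $v\in H$, and let $B_i=H\cap N_i(v)$. Of the $D|H|$ edges inside $H$, at most $D|H\setminus B_i|$ avoid $B_i$. The others lie inside $B_{i+1}$, so $|E(B_{i+1})|\ge D|B_i|$. Some $i<r$ satisfies $|B_i|\ge(1-\eps)|B_{i+1}|$, since otherwise $1=|B_0|<(1-\eps)^r n\le1$. For this $i$ we have $d(B_{i+1})\ge(1-\eps)D$.
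\end{proof}

A union of disjoint sets of density at least $x$ has density at least $x$. Disjoint clusters may therefore mark dense sets independently. We use the same clusters in both models.

\begin{lemma}\label{lem:cluster}
Suppose that some vertices are designated as candidates. In $O(r)$ \congest{} rounds we can form disjoint clusters, each with a rooted spanning tree of depth at most $r$. If candidates exist and $c$ is the one with the smallest ID, then $N_r(c)$ is one of the clusters.
\end{lemma}
\begin{proof}
For $r$ rounds, every vertex forwards the smallest candidate ID it knows. It then takes the smallest one it knows, if any, as its label. Each candidate labeled with its own ID runs a breadth-first search to depth $r$ through the vertices with that label. Different searches use different labels, and all of $N_r(c)$ is labeled with the ID of $c$.
\end{proof}

\begin{restated}{Theorem~\ref{thm:local}}
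$\DS$ can be solved deterministically in $O((\log n)/\eps)$ \local{} rounds.
\end{restated}
\begin{proof}
Let $r=\lceil(\ln n)/\eps\rceil$. A vertex $v$ is a candidate if $N_r(v)$ contains a set of density at least $(1-\eps)\tD$. Form the clusters of Lemma~\ref{lem:cluster}. Each root gathers its cluster and marks one such set in it, if there is one. All this takes $O(r)$ rounds. If $\tD\le D$, candidates exist by Lemma~\ref{lem:ball}, and the cluster of the smallest one marks a set.
\end{proof}

\section{Dense Subgraph Detection in the CONGEST Model}\label{sec:congest}

\paragraph{The flipping rule}
Algorithm~\ref{alg} takes an integer $k\ge1$ and a real $0<\delta<1$. We analyze it on any loopless multigraph with at most $n$ vertices, counting edges with multiplicity.

\begin{algorithm}[H]
\caption{$\Flip(k,\delta)$}\label{alg}
\begin{algorithmic}[1]
\State Orient each edge toward its end with the larger ID, and give each vertex level $\ell(v)\gets0$.
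\For{$T=\lceil(2/\delta^2)\ln(2n)\rceil$ iterations}
  \For{all $v$ with $s(v):=k-\outdeg(v)>0$, simultaneously}
    \State Let $A(v)$ be the set of edges $u\to v$ with $\ell(u)<\ell(v)$.
    \State Reverse $\min(s(v),|A(v)|)$ edges of $A(v)$, preferring tails with smaller IDs.
    \State If $|A(v)|<s(v)$, then \emph{rise}: set $\ell(v)\gets\ell(v)+1$.
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Both $s(v)$ and $A(v)$ refer to the start of the iteration. Only the head of an edge can reverse it, so no conflicts arise. After an initial exchange of IDs, each iteration takes one round, in which a vertex tells each neighbor whether it rose and how many of their common edges it reversed. In a simple graph this message has two bits.

\begin{lemma}\label{lem:inv}
Initially and after each iteration: \textup{(a)} every edge $u\to v$ has $\ell(v)\le\ell(u)+1$; \textup{(b)} every vertex of positive level has outdegree at most $k$.
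\end{lemma}
\begin{proof}
Initially all levels are $0$. For (a), consider an edge $u\to v$ at the start of an iteration. If it is reversed, then $\ell(u)<\ell(v)$ beforehand. Hence $\ell(u)\le\ell(v)$ afterwards, which suffices for $v\to u$. If it is not reversed, the inequality can break only when $v$ rises. But a rising vertex reverses all of $A(v)$, so $\ell(v)\le\ell(u)$ held before the rise.

For (b), a vertex rises only in an iteration that it starts with outdegree below $k$. It gains outgoing edges only by its own reversals, and these never take it above $k$.
\end{proof}

For a given orientation and levels, define the weights, their total, and the weighted mean outdegree by
\[
w(v)=(1-\delta)^{\ell(v)},\qquad W=\sum_v w(v),\qquad \mu=\frac1W\sum_v\outdeg(v)\,w(v).
\]
Also let $S_j=\{v:\ell(v)\le j\}$. The next two lemmas say that a large $\mu$ reveals a dense set, while a small $\mu$ forces progress.

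\begin{lemma}\label{lem:dense}
At the start of any iteration, one of $S_0,\dots,S_T$ is non-empty and has density at least $(1-\delta)\mu$.
\end{lemma}
\begin{proof}
Let $\rho$ be the largest density of a non-empty $S_j$, and note that $S_j=S_T$ for $j\ge T$. By Lemma~\ref{lem:inv}(a), an edge with its tail in $S_j$ lies inside $S_{j+1}$. Thus
\[
\sum_{v\in S_j}\outdeg(v)\le\rho\,|S_{j+1}|.
\]
Multiply by $\delta(1-\delta)^{j+1}$ and sum over all $j\ge0$. Since $\sum_{j\ge\ell(v)}\delta(1-\delta)^j=w(v)$, the left side becomes $(1-\delta)\mu W$ and the right side is at most $\rho W$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $\mu\le(1-\delta)k$ at the start of each of the $T$ iterations, then every vertex ends with a positive level.
\end{lemma}
\begin{proof}
Consider the potential
\[
\Psi=\sum_v\bigl(k+\outdeg(v)\bigr)\,w(v)=(k+\mu)W.
\]
At the start of each iteration $\Psi\le2kW$. We account first for the reversals, using the old weights, and then for the rises.
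\begin{itemize}
\item When $v$ reverses $u\to v$, one unit of outdegree moves from $u$ to $v$. Since $w(u)\ge w(v)/(1-\delta)\ge(1+\delta)w(v)$, this lowers $\Psi$ by at least $\delta w(v)$.
\item When $v$ rises, its weight drops by $\delta w(v)$. This lowers $\Psi$ by at least $\delta k\,w(v)$.
\end{itemize}
A vertex with $s(v)>0$ either makes $s(v)$ reversals or rises. As $s(v)\le k$, it lowers $\Psi$ by at least $\delta s(v)w(v)$ in both cases. The other vertices do nothing and have $s(v)\le0$. The total decrease is therefore at least
\[
\delta\sum_v s(v)w(v)=\delta(k-\mu)W\ge\delta^2kW\ge\frac{\delta^2}{2}\,\Psi.
\]
Initially $\Psi\le2kn$, so at the end $\Psi\le2kn(1-\delta^2/2)^T<k$. A vertex of level $0$ would contribute at least $k$ on its own.
\end{proof}

\paragraph{Solving $\DS$}
We choose the capacity too small, so that some vertex stays at level $0$. Near that vertex $\mu$ must be large at some time, and Lemma~\ref{lem:dense} then supplies a dense set.

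\begin{restated}{Theorem~\ref{thm:congest}}
$\DS$ can be solved deterministically in $O((\log n)/\eps^2)$ \congest{} rounds.
\end{restated}
\begin{proof}
If $\tD=0$, mark every vertex. If $0<\tD\le1/2$, mark the non-isolated vertices. If $\tD>n$, mark nothing. If $\eps<1/n$, gather each component at one vertex in $O(n^2)\le O(1/\eps^2)$ rounds and solve the problem there. So assume $1/2<\tD\le n$ and $\eps\ge1/n$.

Set $\delta=\eps/4$, $M=\lceil4/\delta\rceil$ and $k=\lceil M\tD\rceil-1$. Since $M\tD\ge2/\delta$, we have
\[
(1-\delta)M\tD\le k<M\tD\qquad\text{and}\qquad\delta k\ge1.
\]
Let $G'$ be $G$ with each edge replaced by $M$ parallel copies, which multiplies all densities by $M$. The algorithm has three steps.
\begin{enumerate}
\item Run $\Flip(k,\delta)$ on $G'$. The vertices that end at level $0$ are the candidates.
\item Form the clusters of Lemma~\ref{lem:cluster} with $r=T+1$. In each cluster $C$, run $\Flip(k,\delta)$ afresh on $G'[C]$ with the same $T$. Every vertex records its history.
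\item For each iteration $t$ of this second run, the root of $C$ computes
\[
X_t=\sum_{v\in C}\Bigl\lfloor n\,w(v)\bigl(\outdeg(v)-(1-2\delta)k\bigr)\Bigr\rfloor
\]
from the values at the start of that iteration. If some $X_t$ is positive, the root announces one such $t$. It counts the vertices and edges of the sets $S_0,\dots,S_T\subseteq C$ at that time, and the densest non-empty one is marked.
\end{enumerate}

Step 3 computes $O(T)$ sums over a tree of depth at most $T+1$, which takes $O(T)$ rounds by pipelining. Steps 1 and 2 also take $O(T)=O((\log n)/\eps^2)$ rounds. Every number sent is an integer of $O(\log n)$ bits. The floors serve only this purpose, and they lose little: with $W$ and $\mu$ taken in $G'[C]$ at the start of iteration $t$,
\begin{equation}\label{eq:floor}
X_t\le nW\bigl(\mu-(1-2\delta)k\bigr)<X_t+n.
\end{equation}

If $X_t>0$, then $\mu>(1-2\delta)k$ by \eqref{eq:floor}. By Lemma~\ref{lem:dense}, the set marked in $C$ has density at least $(1-\delta)(1-2\delta)k/M\ge(1-4\delta)\tD=(1-\eps)\tD$ in $G$. The clusters are disjoint, so the whole marked set is empty or has at least this density.

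Now suppose $\tD\le D$. Then $G'$ contains a set of density $MD>k$, so some vertex ends Step 1 with outdegree above $k$. By Lemma~\ref{lem:inv}(b), it is a candidate. Let $c$ be the candidate with the smallest ID, so that $C=N_{T+1}(c)$ is a cluster.

We claim that $c$ stays at level $0$ in the second run too. Let the state of a vertex consist of the IDs and levels of itself and its neighbors, and the directions of its edges. Its next state is determined by its own state and those of its neighbors. The two runs start with the same states on $N_T(c)$, so after $t$ iterations they agree on $N_{T-t}(c)$. This proves the claim.

By Lemma~\ref{lem:progress} applied to $G'[C]$, some iteration $t$ starts with $\mu>(1-\delta)k$. At that time $W\ge w(c)=1$, so the middle term of \eqref{eq:floor} exceeds $n\delta k\ge n$. Hence $X_t>0$, and the marked set is non-empty.
\end{proof}

\paragraph{Approximating the densest subgraph}
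As in \cite{SV20}, a geometric sequence of guesses removes the parameter $\tD$.

\begin{restated}{Corollary~\ref{cor:approx}}
If $G$ is connected, a set of density at least $(1-\eps)D$ can be found deterministically in $O(\diam(G)+(\log^2 n)/\eps^3)$ \congest{} rounds.
\end{restated}
\begin{proof}
Apply Theorem~\ref{thm:congest} with accuracy $\eps/2$ to $\tD=n(1-\eps/2)^i$ for $0\le i\le\lceil(2/\eps)\ln(2n)\rceil$. Since $1/2\le D\le n$, one guess lies in $[(1-\eps/2)D,D]$, and its output is non-empty. In $O(\diam(G))$ further rounds, all vertices learn the largest guess with a non-empty output. That output has density at least $(1-\eps/2)^2D\ge(1-\eps)D$.
\end{proof}

\section{A Deterministic Algorithm for Low Outdegree Orientation}\label{sec:orient}

When the capacity exceeds $D$, a single run of Algorithm~\ref{alg} on $G$ is the whole algorithm.

\begin{restated}{Theorem~\ref{thm:orient}}
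For an integer $\tD\ge D$ and $1/\tD\le\eps\le1$, a $(1+\eps)\tD$-orientation can be computed deterministically in $O((\log n)/\eps^2)$ \congest{} rounds.
\end{restated}
\begin{proof}
Run $\Flip(k,\delta)$ on $G$ with $k=\tD+\lfloor\eps\tD\rfloor$ and $\delta=\eps/6$. This takes $T+1=O((\log n)/\eps^2)$ rounds. Since $\eps\tD\ge1$, we have $\lfloor\eps\tD\rfloor\ge\eps\tD/2$, and so
\[
(1-\delta)^2k\ge(1-\eps/3)(1+\eps/2)\tD\ge\tD\ge D.
\]
No set has density above $D$, so Lemma~\ref{lem:dense} gives $\mu\le D/(1-\delta)\le(1-\delta)k$ at the start of every iteration. By Lemma~\ref{lem:progress}, every vertex ends with a positive level. By Lemma~\ref{lem:inv}(b), its outdegree is then at most $k\le(1+\eps)\tD$.
\end{proof}

\end{document}
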